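# Small-x Evolution in the Next-to-Next-to-Leading Order: the $C_Fn_f$ Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rapidity evolution of color dipoles in QCD is known completely at two loops. At three loops only the $n_f^2$ terms and the non-conformal planar terms are available. We calculate the three-loop term proportional to $C_Fn_f$ in the non-linear Balitsky–Kovchegov (BK) equation, at finite $N_c$ and including its conformal part. It splits into a running-coupling part, governed by the two-loop $\beta$-function, and an explicit Möbius invariant kernel. Its linearization gives the $C_F^2n_f$ term of the three-loop BFKL eigenvalue in closed form for every conformal spin, and the first radiative correction to the pomeron intercept $1+\frac{11\pi}{32}\alpha^2$ of QED. The collinear poles of this eigenvalue reproduce the corresponding small-$x$ terms of the three-loop DGLAP splitting functions.

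## I. Introduction

Deep inelastic scattering probes a hadron with a resolution set by the photon virtuality $Q^2$. When $Q^2$ grows at fixed Bjorken $x_B$, the parton densities follow the DGLAP equation. When $x_B$ decreases at fixed $Q^2$, the large logarithms are those of the energy, and the BFKL equation [1] sums them. The gluon density then rises until multiple scattering can no longer be ignored. In this regime the photon is best viewed as a color dipole crossing the field of the target, and the energy dependence of the dipole is given by the non-linear BK equation [2,3].

The next-to-leading order (NLO) correction to this equation was obtained for quarks in Refs. [4,5] and for gluons in Ref. [6]. Balitsky and Chirilli showed that, for a suitable composite dipole, the NLO kernel consists of a Möbius invariant part and a running-coupling part [7]; Ref. [8] reviews this result. The correction is large, so the next order (NNLO) is needed to judge the convergence of the series.

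The three-loop equation is known in planar ${\cal N}=4$ SYM theory [9]. In QCD the progress has been partial. Chains of quark bubbles were studied in Refs. [4,5,10]. Brunello, Caron-Huot, Crisanti, Giroux and Smith obtained the non-conformal part of the planar three-loop kernel and calculated the $n_f^2$ terms [11]. They used the conformal symmetry of QCD at its critical dimension, which was also applied to the BK equation in Ref. [12]. Recently Chen, Ju, Yang, Zhang and Zhu gave the $n_f^2$ term of the three-loop BFKL eigenvalue [13]. To our knowledge, no part of the conformal three-loop kernel linear in $n_f$ has been calculated.

Here we obtain the complete $\alpha_s^3C_Fn_f$ term. The evolution equation is Eq. (22), and the BFKL eigenvalues are given in Eq. (30). We do not calculate the $C_An_f$ terms or the purely gluonic terms, so the full NNLO equation remains open.

Our main tool is the conformal map between a shock wave and null infinity [14–16]. It has been used to relate small-$x$ evolution to soft radiation in jets [15,17]. We apply it only to a correlator of quark currents, which is conformally invariant at the order we need, and we treat the running of the coupling separately. The same two-loop quark loop enters the NLO photon impact factor [18], but we do not use those results.

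## II. Wilson lines and the abelian quark loop

We use $x^2=2x^+x^--x_\perp^2$. The target is a shock wave at $x^+=0$, and a fast parton at transverse position $z_i$ acquires the Wilson line

$$
U_i={\rm P}\exp\Big\{ig\int dx^+A^-(x^+,0,z_i)\Big\}. \tag{1}
$$

The lines contain fields with $k^+<e^\eta$. The quarks are massless, $\alpha_s=\alpha_s(\mu)$ is the $\overline{\rm MS}$ coupling, and $z_{ij}=z_i-z_j$.

Consider the NLO diagrams with a quark loop, and add a gluon with both ends on that loop. If this gluon crosses the shock wave at $z_5$, write its Wilson line as $U_q+(U_5-U_q)$, where $U_q$ is taken at the position of the parton that emitted it. For the first term, and for a gluon that does not cross, the color factor is the NLO one multiplied by $C_F$ or by $C_F-C_A/2$. The *$C_Fn_f$ term* is the coefficient of this Casimir $C_F$ of the loop.

The coefficient is given by the same diagrams with the added gluon replaced by a photon of coupling

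$$
\alpha=C_F\alpha_s . \tag{2}
$$

This photon couples neither to the target nor to the Wilson lines. The term is therefore the complete $\alpha_s^2\alpha$ kernel of an $SU(N_c)\times U(1)$ theory, and it is gauge invariant.

Soft-photon divergences cancel between real and virtual diagrams, so there is no rapidity subdivergence. The counterterm that defines the composite dipole of Ref. [7] is of order $\alpha_s$ and cannot generate a term of order $\alpha_s^2\alpha$. Our result is thus the same for ordinary and composite dipoles.

## III. Leading and next-to-leading order evolution of color dipoles

Define

$$
\begin{aligned}
{\cal B}&={\rm tr}\{U_1U_3^\dagger\}\,{\rm tr}\{U_3U_2^\dagger\}-N_c\,{\rm tr}\{U_1U_2^\dagger\},\\
{\cal O}_{34}&={\rm tr}\{t^aU_1t^bU_2^\dagger\}\,{\rm tr}\{t^aU_3t^bU_4^\dagger\},
\end{aligned}
$$

and

$$
X=z_{14}^2z_{23}^2,\qquad Y=z_{13}^2z_{24}^2,\qquad Z=z_{12}^2z_{34}^2 .
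$$

The ratios of $X,Y,Z$ are Möbius invariant, and so is the measure $d^2z_3d^2z_4/z_{34}^4$.

The leading-order contribution to $\frac{d}{d\eta}{\rm tr}\{U_1U_2^\dagger\}$ is

$$
H_{\rm LO}=\frac{\alpha_s}{2\pi^2}\int d^2z_3\,\frac{z_{12}^2}{z_{13}^2z_{23}^2}\,{\cal B}. \tag{3}
$$

The quark part of the NLO contribution is [4–8]

$$
\begin{aligned}
H^f_{\rm NLO}={}&\frac{\alpha_s^2n_f}{8\pi^3}\int d^2z_3\,\frac{z_{12}^2}{z_{13}^2z_{23}^2}\Big[-\frac23{\cal L}-\frac{10}9\Big]{\cal B}\\
&+\frac{\alpha_s^2n_f}{2\pi^4}\int\frac{d^2z_3d^2z_4}{z_{34}^4}\,K_0\,({\cal O}_{34}-{\cal O}_{33}),
\end{aligned} \tag{4}
$$

where

$$
\begin{aligned}
{\cal L}&=\ln\frac{z_{12}^2\mu^2}4+2\gamma_E-\frac{z_{13}^2-z_{23}^2}{z_{12}^2}\ln\frac{z_{13}^2}{z_{23}^2},\\
K_0&=2-\frac{X+Y-Z}{X-Y}\ln\frac XY .
\end{aligned} \tag{5}
$$

We also need the two-loop vacuum polarization in the $\overline{\rm MS}$ scheme [19]:

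$$
\Pi(Q^2)=\frac{\alpha_sn_f}{6\pi}\Big[\Big(1+\frac{3\alpha}{4\pi}\Big)\Big(\frac53-\ln\frac{Q^2}{\mu^2}\Big)+\frac\alpha\pi\Big(\frac{35}{16}-3\zeta(3)\Big)\Big]. \tag{6}
$$

It is normalized so that the effective coupling is $\alpha_s(1-\Pi)$. Its imaginary part gives the usual factor $1+3\alpha/4\pi$ in the total decay rate of a vector current.

## IV. NNLO evolution of color dipole

We work in the gauge $A^+=0$. Two gluons connect the dipole to the quark loop. Diagrams in which nothing but the dipole crosses the shock wave are fixed by the absence of evolution at $U=1$. In the remaining diagrams the shock wave is crossed either by one gluon or by a state $q\bar q$ or $q\bar q\gamma$.

A loop lying inside the shock wave gives nothing new. This was checked at NLO in Ref. [4], and in our gauge it follows from power counting. For a shock wave of width $\delta$, such a loop has transverse size $(\delta/k^+)^{1/2}$, so each transverse derivative costs a positive power of $\delta$. The only term that can survive is $k^+A_iA_j$ times a function of the target field at the same transverse point. It can be evaluated for a target field independent of $z$. That field is a pure gauge and produces only the rotation $U^{ab}$, which is already included.

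### A. The vacuum-polarization part

Let the quark and antiquark cross at $z_3$ and $z_4$. Their color factor is ${\cal O}_{34}$. As in Ref. [5], we write

$$
{\cal O}_{34}={\cal O}_{ww}+({\cal O}_{34}-{\cal O}_{ww}),\qquad w=\sum_i\frac{p_i^+}{k^+}z_i , \tag{7}
$$

where the sum includes the photon and $k^+=\sum_ip_i^+$.

In the first term the whole state scatters like a pointlike gluon at $w$. By light-front Galilean invariance, $w$ is conjugate to the total transverse momentum and commutes with the mass $M$ and the helicity of the state. We can therefore sum over states with the spectral representation $\Pi(Q^2)=\int dM^2\rho(M^2)/(M^2+Q^2)$; compare Refs. [5,10].

Let $k$ and $k'$ be the transverse momenta before and after the shock wave. The leading-order real kernel is $k\cdot k'/(k^2k'^2)$. A state of mass $M$ is produced with an amplitude proportional to $M\,k\cdot\epsilon_\perp/[k^2(k^2+M^2)]$. Here $\epsilon_\perp$ is a unit vector for the transverse polarizations and equals $k/M$ for the longitudinal one. Adding the self-energies of a gluon that crosses alone, we find that the numerator $k\cdot k'$ receives the correction

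$$
\begin{aligned}
&\int dM^2\rho\,\frac{M^2\,k\cdot k'+k^2k'^2}{(k^2+M^2)(k'^2+M^2)}-k\cdot k'\,\big[\Pi(k^2)+\Pi(k'^2)\big]\\
&\quad=\frac{k\cdot k'\,\big[k'^2\Pi(k^2)-k^2\Pi(k'^2)\big]-k^2k'^2\big[\Pi(k^2)-\Pi(k'^2)\big]}{k^2-k'^2}.
\end{aligned} \tag{8}
$$

This holds in dimensional regularization. It is linear in $\Pi$, and for constant $\Pi$ it equals $-\Pi\,k\cdot k'$. The coupling counterterm therefore replaces the bare $\Pi$ by Eq. (6).

It follows that the order-$\alpha$ correction to this part is $3\alpha/4\pi$ times its NLO value, plus

$$
-\Big(\frac{\alpha_s}{4\pi}\Big)^2C_Fn_f\Big(\frac{35}6-8\zeta(3)\Big)H_{\rm LO}. \tag{9}
$$

### B. The conformal part as a time-like decay

The second term of Eq. (7) vanishes for states of zero size. It is ultraviolet finite and can be calculated in four dimensions. It has the form of an expectation value in the state

$$
|\psi\rangle=ig\int_{x^+<0}d^4x\,A_\mu j^\mu|0\rangle .
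$$

Here $j^\mu$ is the quark color current, and $A$ is the field of the dipole. Up to a color matrix and an irrelevant sign, it is the one-form

$$
A=\frac g{4\pi}\,\theta(x^-)\,d\ln\frac{(x_\perp-z_1)^2}{(x_\perp-z_2)^2}.
$$

For the quarks and the photon, color is a global symmetry. The shock wave is generated by the integrals $\int dx^-j^+$ at $x^+=0$. Through order $\alpha$, correlators of these conserved currents are conformally invariant, because the photon coupling does not yet run. We may thus apply the map [14–16]

$$
y^+=-\frac1{x^+},\qquad y_\perp=-\frac{x_\perp}{x^+},\qquad y^-=x^--\frac{x_\perp^2}{2x^+}. \tag{10}
$$

It sends the shock wave to future null infinity and preserves plus-momenta. A parton crossing at $z$ becomes an outgoing parton with momentum along $p(z)=(1,z^2/2,z)$.

To transform the source, put $p_i=p(z_i)$ and note that

$$
y^2=-\frac{2x^-}{x^+},\qquad p_i\cdot y=x^--\frac{(x_\perp-z_i)^2}{2x^+}.
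$$

The retarded field of two opposite charges leaving $y=0$ along $p_1$ and $p_2$ is

$$
A'=\frac g{4\pi}\,\theta(y^+)\theta(y^2)\,d\ln\frac{p_1\cdot y}{p_2\cdot y}.
$$

It differs from $A$ by the gradient of

$$
\frac g{4\pi}\,\theta(x^-)\Big[\ln\Big(1-\frac{2x^+x^-}{(x_\perp-z_1)^2}\Big)-(1\to2)\Big].
$$

This function vanishes on the shock wave, and the surface term at $x^+=-\infty$ is removed by the usual adiabatic switching. Current conservation then allows us to replace $A$ by $A'$. At time-like momentum $q$, the Fourier transform of $A'$ is, up to a phase, $gJ^\mu/q^2$ with

$$
J^\mu=\frac{p_1^\mu}{p_1\cdot q}-\frac{p_2^\mu}{p_2\cdot q}.
$$

The problem has become the decay of a vector current of momentum $q$. We parametrize

$$
q=k^+\Big(1,\frac{w^2+s^2}2,w\Big),\qquad \frac{d^4q}{(q^2)^2}=d\eta\,\frac{ds\,d^2w}{s^3},
$$

where $w$ is the point defined in Eq. (7). In the rest frame of $q$, the direction of $p(z_i)$ is

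$$
\mathbf n_i=\frac{(2\xi_i,\ \xi_i^2-1)}{1+\xi_i^2},\qquad \xi_i=\frac{z_i-w}s,\qquad \frac{d\Omega_i}{4\pi}=\frac{d^2\xi_i}{\pi(1+\xi_i^2)^2}.
$$

In this frame $J^0=0$ and $\mathbf J=\mathbf E/\sqrt{q^2}$, with $\mathbf E=\mathbf n_1-\mathbf n_2$. Writing $D_i=s^2+(w-z_i)^2$, we have for the length and the third component of $\mathbf E$

$$
\mathbf E^2=\frac{4s^2z_{12}^2}{D_1D_2},\qquad E_\parallel=2s^2\Big(\frac1{D_2}-\frac1{D_1}\Big). \tag{11}
$$

Write the decay tensor of one flavor, differential in $\mathbf n_3$ and $\mathbf n_4$, as $(q^2/6\pi)\,dW^{ij}$. At lowest order $dW^{ij}$ integrates to $\delta^{ij}$. Since $g^4/[6\pi(2\pi)^4]=\alpha_s^2/6\pi^3$, the second term of Eq. (7) contributes

$$
\frac{\alpha_s^2n_f}{6\pi^3}\int\frac{ds\,d^2w}{s^3}\,E_iE_j\int dW^{ij}\,({\cal O}_{34}-{\cal O}_{ww}) \tag{12}
$$

to the evolution.

### C. The quark–antiquark distribution

Let $T^{ij}(\mathbf n)=\frac32(\delta^{ij}-n^in^j)$. At lowest order $\mathbf n_4=-\mathbf n_3$ and $dW_0=T(\mathbf n_3)\,d\Omega_3/4\pi$. For the three-body decay with energy fractions $u_3,u_4$, the standard result is [20]

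$$
dW=\frac\alpha{2\pi}\,\frac{u_3^2\,T(\mathbf n_3)+u_4^2\,T(\mathbf n_4)}{(1-u_3)(1-u_4)}\,du_3\,du_4\,\frac{d\Omega_3}{4\pi}\frac{d\phi}{2\pi},
$$

where $\phi$ is the azimuth of $\mathbf n_4$ about $\mathbf n_3$.

The color factor depends only on the directions, so we integrate over energies at fixed

$$
v=\frac{1-\mathbf n_3\cdot\mathbf n_4}2=\frac{u_3+u_4-1}{u_3u_4}.
$$

Substituting $u_4=(1-u_3)/(1-vu_3)$ gives the weight of $T(\mathbf n_3)$:

$$
h(v)=\frac1{1-v}\int_0^1\frac{u^2\,du}{1-vu}=\frac{-\ln(1-v)-v-v^2/2}{v^3(1-v)}. \tag{13}
$$

The weight of $T(\mathbf n_4)$ is the same. Up to normalization, $h$ is the one-loop charge–charge correlation of Ref. [21].

The soft, collinear and virtual terms are concentrated at $v=1$. They factorize, so they are proportional to $dW_0$, and the total rate fixes their coefficient. Because $T$ averages to $\delta^{ij}$ at every $v$, the complete distribution is

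$$
dW=\Big(1+\frac{3\alpha}{4\pi}\Big)dW_0+\frac\alpha{2\pi}\,[h(v)]_+\,\big[T(\mathbf n_3)+T(\mathbf n_4)\big]\,dv\,\frac{d\Omega_3}{4\pi}\frac{d\phi}{2\pi}, \tag{14}
$$

with the plus prescription at $v=1$.

The first term of Eq. (14) combines with Sec. IV A to give $(3\alpha/4\pi)H^f_{\rm NLO}$ plus Eq. (9). In the second term, the part with $T(\mathbf n_3)$ annihilates any function independent of $\mathbf n_4$. There we can replace ${\cal O}_{ww}$ by ${\cal O}_{33}$. In the part with $T(\mathbf n_4)$ we can likewise replace it by ${\cal O}_{44}$.

### D. The kernel in coordinate space

At fixed $v$, define a kernel $g(v)$ by

$$
\frac1{2\pi}\int\frac{ds\,d^2w}{s^3}\int\frac{d\Omega_3}{4\pi}\frac{d\phi}{2\pi}\,|\mathbf E\times\mathbf n_3|^2\,F(z_3,z_4)=\int\frac{d^2z_3d^2z_4}{\pi^2z_{34}^4}\,g(v)\,F(z_3,z_4). \tag{15}
$$

The left side is Lorentz invariant, and Lorentz transformations act on the $z_i$ as Möbius maps. Hence $g$ depends only on the ratios of $X,Y,Z$. We may take $z_3\to\infty$ and $z_4=0$, and drop a common factor so that $X=z_1^2$, $Y=z_2^2$, $Z=z_{12}^2$.

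In this frame $v=s^2/(s^2+w^2)$ and $|\mathbf E\times\mathbf n_3|^2=\mathbf E^2-E_\parallel^2$. Putting $s^2=vR^2$ and $w^2=(1-v)R^2$, we get from Eq. (11)

$$
g(v)=v\int_0^\infty dR^2\,\Big\langle\frac Z{D_1D_2}-vR^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2\Big\rangle ,
$$

where the brackets average over the direction of $w$.

Introduce a Feynman parameter $y$, set $D=yD_1+(1-y)D_2$, and define

$$
P=yX+(1-y)Y,\qquad x=\frac{y(1-y)Z}P . \tag{16}
$$

Then $D=R^2+P-2w\cdot z_y$, where $z_y=yz_1+(1-y)z_2$ satisfies $z_y^2=P(1-x)$. In particular $0\le x\le1$. With $\sigma=(1-v)(1-x)$, expansion in $w\cdot z_y$ gives

$$
\langle D^{-2}\rangle=\sum_{l\ge0}\frac{(2l+1)!}{(l!)^2}\,\frac{(\sigma PR^2)^l}{(R^2+P)^{2l+2}}.
$$

Integrating term by term,

$$
\begin{aligned}
\int dR^2\,\langle D^{-2}\rangle&=\frac1{P(1-\sigma)},\\
\int^{R_{\max}^2}dR^2\,R^2\langle D^{-2}\rangle&=\ln\frac{R_{\max}^2}{P(1-\sigma)}-2+\frac1{1-\sigma}.
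\end{aligned}
$$

The terms $D_1^{-2}$ and $D_2^{-2}$ are the cases $y=1$ and $y=0$. The cutoff cancels, and

$$
g(v)=\int_0^1dy\,\Big\{\frac{v\,[Z/P-2(1-v)x]}{v+(1-v)x}-v^2\ln\frac{P^2[v+(1-v)x]^2}{v^2XY}\Big\}. \tag{17}
$$

At $v=1$ the integral is elementary and gives $g(1)=K_0$. Thus Eq. (12) reproduces the known NLO kernel, including its normalization.

The kernel (17) is symmetric under $z_3\leftrightarrow z_4$ and is $O(z_{34}^2)$ as $z_{34}\to0$. Its integral with ${\cal O}_{33}-{\cal O}_{44}$ therefore converges and vanishes. The two parts of the second term in Eq. (14) are then equal. Together they replace $K_0$ in the last line of Eq. (4) by $(\alpha/\pi)\Delta K$, with

$$
\Delta K=\int_0^1dv\,h(v)\,[g(v)-g(1)]. \tag{18}
$$

To do this integral, put $t=(1-x)/x$ and

$$
J_k(x)=\int_0^1dv\,\frac{v^k(1-v)h(v)}{1+tv}.
$$

Since $(1-v)h=\sum_{j\ge0}v^j/(j+3)$, we have $\int(1-v)h\,dv=\frac34$ and $\int v(1-v)h\,dv=\frac12$. Inserting Eq. (17) into Eq. (18) gives

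$$
\Delta K=\int_0^1dy\,\Big\{-\frac ZP\,J_0-2J_1-2\int_0^x\frac{dx'}{x'}J_2(x')+\frac54\ln\frac{P^2}{XY}\Big\}. \tag{19}
$$

With $\ell(x)=\frac{\pi^2}6-{\rm Li}_2(1-x)$, direct integration yields

$$
\begin{gathered}
J_2=\ell+\Big(\frac1t-\frac1{2t^2}\Big)\ln x-\frac1{2t},\qquad J_1=\frac12-tJ_2,\qquad J_0=\frac34-tJ_1,\\
\int_0^x\frac{dx'}{x'}J_2=2\,{\rm Li}_3(x)-\ln x\,{\rm Li}_2(x)-\frac32\ell-\frac{\ln x}{2t}.
\end{gathered} \tag{20}
$$

### E. The evolution equation

We have shown that the $C_Fn_f$ term is the sum of Eq. (9) and

$$
\frac{3C_F\alpha_s}{4\pi}H^f_{\rm NLO}+\frac{\alpha_s^3C_Fn_f}{2\pi^5}\int\frac{d^2z_3d^2z_4}{z_{34}^4}\,\Delta K\,({\cal O}_{34}-{\cal O}_{33}). \tag{21}
$$

Collecting the pieces, we obtain the main result:

$$
\boxed{
\begin{aligned}
\frac d{d\eta}{\rm tr}\{U_1U_2^\dagger\}\Big|_{\alpha_s^3C_Fn_f}={}&\frac{\alpha_s^3C_Fn_f}{32\pi^4}\int d^2z_3\,\frac{z_{12}^2}{z_{13}^2z_{23}^2}\Big[-2{\cal L}-\frac{55}6+8\zeta(3)\Big]{\cal B}\\
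&+\frac{\alpha_s^3C_Fn_f}{2\pi^5}\int\frac{d^2z_3d^2z_4}{z_{34}^4}\,K_1\,({\cal O}_{34}-{\cal O}_{33})
\end{aligned}} \tag{22}
$$

The new kernel is

$$
K_1=\frac34K_0+\frac54\Big[\frac{X+Y}{X-Y}\ln\frac XY-2\Big]+\int_0^1dy\,\Big[\frac ZP\,f_1(x)+f_2(x)\Big], \tag{23}
$$

where $P$ and $x$ are defined in Eq. (16), and

$$
\begin{aligned}
f_1(x)&=-\frac34+\frac12\ln x+\frac{1-x}x\,(1-\ln x)-\Big(\frac{1-x}x\Big)^2\ell(x),\\
f_2(x)&=\Big(1+\frac2x\Big)\ell(x)+2\ln x-2+2\ln x\,{\rm Li}_2(x)-4\,{\rm Li}_3(x).
\end{aligned}
$$

Both functions are bounded on $0<x\le1$ and vanish as $x\to0$.

The kernel $K_1$ is Möbius invariant. The only non-invariant term in Eq. (22) is ${\cal L}$. Its coefficient $-2C_Fn_f$ is the $C_Fn_f$ part of the two-loop $\beta$-function coefficient, as the critical-dimension argument of Refs. [11,12] leads one to expect. The constant $C_Fn_f[8\zeta(3)-\frac{55}6]$ equals the corresponding term in the ratio of the three-loop and one-loop cusp anomalous dimensions [22].

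## V. Linearized evolution and the QED pomeron

### A. Eigenvalues

The $C_F^2n_f$ term of the BFKL kernel is the part that survives in an abelian theory. There the Wilson lines are phases, and ${\cal O}_{34}-{\cal O}_{33}$ becomes $U_1U_2^\dagger(U_3U_4^\dagger-1)$. To second order in the target field, its part symmetric under $3\leftrightarrow4$ is $-N_{34}$, where $N_{ij}=1-{\rm Re}\,U_iU_j^\dagger$. Diagrams with three photons attached to the dipole do not contribute to the kernel that takes two exchanged photons into two.

For $0<{\rm Re}\,\gamma<1$, define the eigenvalues by

$$
\int\frac{d^2z_3d^2z_4}{\pi^2z_{34}^4}\,K_r\,|z_{34}|^{2\gamma}e^{in\varphi_{34}}=\lambda_r(n,\gamma)\,|z_{12}|^{2\gamma}e^{in\varphi_{12}},\qquad r=0,1,
$$

where $\varphi_{ij}$ is the azimuth of $z_{ij}$. Restoring the color factors, the abelian terms of the BFKL eigenvalue are

$$
\omega=\frac{\alpha_s^2C_Fn_f}{4\pi^2}\Big[\lambda_0+\frac{\alpha_sC_F}\pi\,\lambda_1\Big]. \tag{24}
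$$

We use the notation

$$
\begin{gathered}
\bar\gamma=1-\gamma,\qquad c=\gamma\bar\gamma,\qquad p=\frac\pi{\sin\pi\gamma},\qquad \chi=2\psi(1)-\psi(\gamma)-\psi(\bar\gamma),\\
\Phi=\frac{p\,B(\gamma,\gamma)B(\bar\gamma,\bar\gamma)}{3+4c}=\frac{2\pi^2\cos\pi\gamma}{(1-2\gamma)(3+4c)\sin^2\pi\gamma}.
\end{gathered}
$$

It is easiest to work with the left side of Eq. (15). Since $z_{34}=s\,\xi_{34}$, the integrals over $(s,w)$ and over the directions factorize. The factor $|\mathbf E\times\mathbf n_3|^2$ has azimuthal harmonics of order at most two. Odd $n$ drop out by the symmetry $3\leftrightarrow4$. Hence only $n=0,\pm2$ contribute.

Take $z_{12}=(1,0)$ and write $E_+=E_x+iE_y$. One Feynman parameter gives

$$
\int ds\,d^2w\,s^{2\gamma-3}\,\big\{\mathbf E^2,\ E_\parallel^2,\ E_+^2\big\}=2\pi p\,B(\gamma,\gamma)\,\Big\{1,\ \frac\gamma{1+2\gamma},\ \frac\gamma{1+2\gamma}\Big\}. \tag{25}
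$$

Next expand

$$
h(v)=\sum_{m\ge1}a_mv^{m-1},\qquad a_m=H_{m+2}-\frac32,
$$

where $H_m$ is the harmonic number. Let ${\cal M}_n(m)$ be the eigenvalue of the kernel $\int_0^1dv\,v^{m-1}g(v)$.

The angular integrals follow from

$$
\int\frac{d^2\xi_3d^2\xi_4}{\pi^2}\,\frac{|\xi_{34}|^{2(m-1+\gamma)}}{(1+\xi_3^2)^{m+1+k}(1+\xi_4^2)^{m+1}}=B(k+\bar\gamma,\bar\gamma)\,\frac{\Gamma(m+\gamma)\,\Gamma(m+k+\bar\gamma)}{m!\,(m+k)!}. \tag{26}
$$

To derive it, exponentiate the two denominators with parameters $\tau_3,\tau_4$. The Gaussian integral is then $\Gamma(m+\gamma)(\tau_3+\tau_4)^{m-1+\gamma}(\tau_3\tau_4)^{-m-\gamma}$, and the remaining integrals are of Euler type.

For $n=0$, the azimuthal average of $|\mathbf E\times\mathbf n_3|^2$ is

$$
E_\perp^2+2u(1-u)(2E_\parallel^2-E_\perp^2),\qquad u=\frac1{1+\xi_3^2},
$$

so we need Eq. (26) with $k=0,1,2$.

For $n=2$, in complex notation, the relevant term is $-E_+^2\,\bar\xi_3^{\,2}/(1+|\xi_3|^2)^2$. We use

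$$
\frac{\bar\xi^{\,2}}{(1+|\xi|^2)^{m+3}}=\frac{\partial_\xi^2\,(1+|\xi|^2)^{-m-1}}{(m+1)(m+2)}
$$

and integrate twice by parts. This leaves Eq. (26) with $k=0$ and $\gamma\to\gamma-1$, multiplied by $\frac{(m+\gamma)(m+\gamma-1)}{(m+1)(m+2)}$.

The results are

$$
\begin{aligned}
{\cal M}_0(m)&=\Phi\,G_m\,[2+3c+c\,d_m],\\
{\cal M}_2(m)&=-\frac c2\,\Phi\,G_m\Big[1+d_m-\frac1{m+1}\Big],
\end{aligned} \tag{27}
$$

where

$$
G_m=\frac{\Gamma(m+\gamma)\Gamma(m+\bar\gamma)}{(m!)^2},\qquad d_m=\frac{1+c}{m+1}-\frac{2+c}{m+2}.
$$

As $m\to\infty$ we have $mG_m\to1$ and $m{\cal M}_n\to\lambda_0$. This gives

$$
\lambda_0(0,\gamma)=(2+3c)\,\Phi,\qquad \lambda_0(\pm2,\gamma)=-\frac c2\,\Phi, \tag{28}
$$

in agreement with the NLO BFKL eigenvalue [23]. Equation (18) becomes

$$
\lambda_1=\frac34\lambda_0+\sum_{m\ge1}a_m\Big[{\cal M}_n(m)-\frac{\lambda_0}m\Big].
$$

The sums can be done exactly. Gauss's theorem gives

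$$
\sum_{m\ge0}\frac{G_m\,m!}{(1+\varepsilon)_m}=\frac{p\,\Gamma(1+\varepsilon)\Gamma(\varepsilon)}{\Gamma(\gamma+\varepsilon)\Gamma(\bar\gamma+\varepsilon)},\qquad \sum_{m\ge1}\frac{(m-1)!}{(1+\varepsilon)_m}=\frac1\varepsilon .
$$

Expanding their difference to first order in $\varepsilon$, with $G_0=p$, we find

$$
\sum_{m\ge1}\Big(G_m-\frac1m\Big)=\chi-p,\qquad \sum_{m\ge1}H_m\Big(G_m-\frac1m\Big)=\frac{p^2-\chi^2}2-\frac{\pi^2}6 .
$$

The recurrence $(m+1)^2G_{m+1}=(m^2+m+c)G_m$ shows that $cG_m/(m+1)$ is the forward difference of $mG_m$. It also shows that $G_md_m$ is the forward difference of $mG_m/(m+1)$. Therefore

$$
\sum_{m\ge0}\frac{G_m}{m+1}=\frac1c,\qquad \sum_{m\ge0}\frac{G_m}{m+2}=\frac{1+c}{c(2+c)}.
$$

Use these sums directly in the first line below. In the other two lines, sum by parts with $a_0=0$ and $a_m-a_{m-1}=1/(m+2)$:

$$
\begin{aligned}
\sum_{m\ge1}a_m\Big(G_m-\frac1m\Big)&=\Xi-\frac34+\frac1{2(2+c)},\\
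\sum_{m\ge1}a_mG_md_m&=-\sum_{m\ge1}\frac{mG_m}{(m+1)(m+2)}=-\frac1{2+c},\\
\sum_{m\ge1}\frac{a_mG_m}{m+1}&=\frac1c\sum_{m\ge1}\frac{1-mG_m}{m+2}=\frac1c\Big[\frac1c+\frac1{2+c}-\chi-\frac32\Big].
\end{aligned} \tag{29}
$$

Here

$$
\Xi=\frac{p^2-\chi^2}2-\frac32\chi+\frac3{2c}-\frac{\pi^2}6-1 .
$$

The poles at $c=-2$ cancel in both eigenvalues, and we obtain

$$
\boxed{
\begin{aligned}
\lambda_1(0,\gamma)&=\Phi\,\Big[(2+3c)\,\Xi+\frac12\Big],\\
\lambda_1(\pm2,\gamma)&=-\frac c2\,\Phi\,\Big[\Xi+\frac{1+\chi}c-\frac1{c^2}\Big].
\end{aligned}} \tag{30}
$$

For all other $n$, $\lambda_1=0$. By Möbius invariance, the same eigenvalues apply at non-zero momentum transfer.

In massless QED with $n_f$ charged fermions and coupling $\alpha$, Eq. (24) reads $\omega=\frac{\alpha^2n_f}{2\pi^2}[\lambda_0+\frac\alpha\pi\lambda_1]$. The other terms of order $\alpha^3$ are proportional to $n_f^2$. They are vacuum-polarization insertions in the exchanged photons and make the coupling run. At fixed coupling, setting $n=0$ and $\gamma=\frac12$ gives the intercept

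$$
j=1+\frac{11\pi}{32}\,n_f\,\alpha^2\Big[1+\frac\alpha\pi\Big(\frac{57}{11}+\frac{\pi^2}3-6\ln2-8\ln^22\Big)\Big]. \tag{31}
$$

The leading term is the result of Frolov, Gribov and Lipatov and of Cheng and Wu [24]. The coefficient of $\alpha/\pi$ is approximately $0.469$.

### B. Comparison with the three-loop DGLAP kernel

The poles of $\omega$ at $\gamma=0$ are fixed independently by collinear evolution. Let $a=\alpha_s/4\pi$ and $\gamma_{ij}(\omega)=\int_0^1dx\,x^\omega P_{ij}(x)$, for evolution in $\ln\mu^2$. Set $C_A=0$ and keep the terms linear in $n_f$.

Near $\omega=0$, write $\gamma_{qq}+\gamma_{gg}\simeq r_1/\omega$ and $\gamma_{qg}\gamma_{gq}\simeq r_2/\omega$. The product $\gamma_{qq}\gamma_{gg}$ has no pole at this accuracy. The characteristic equation of the singlet matrix then gives

$$
\omega=\frac{r_2}{\gamma^2}+\frac{r_1}\gamma+O(\gamma^0).
$$

The two-loop splitting functions [25] give $\gamma_{gq}\simeq4C_Fa/\omega$ and $\gamma_{qg}(0)=\frac43n_fa+4C_Fn_fa^2$. They also give the term $\frac{104}9C_Fn_fa^2$ in $r_1$. At three loops [26], the $C_F^2n_f$ coefficients of $1/x$ are $\frac{220}3-64\zeta(3)$ in $P_{qq}$ and $-\frac{44}3+\frac{64}3\zeta(3)$ in $P_{gg}$. Therefore

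$$
\begin{aligned}
r_2&=C_Fn_fa^2\Big[\frac{16}3+16\,C_Fa\Big],\\
r_1&=C_Fn_fa^2\Big[\frac{104}9+\Big(\frac{176}3-\frac{128}3\zeta(3)\Big)C_Fa\Big].
\end{aligned} \tag{32}
$$

On the other hand, $\Xi=\frac12+[\frac32-2\zeta(3)]\gamma+O(\gamma^2)$, so Eqs. (28) and (30) give

$$
\lambda_0(0,\gamma)=\frac4{3\gamma^2}+\frac{26}{9\gamma}+\dots,\qquad \lambda_1(0,\gamma)=\frac1{\gamma^2}+\frac{11-8\zeta(3)}{3\gamma}+\dots
$$

Inserted into $\omega=4C_Fn_fa^2(\lambda_0+4C_Fa\,\lambda_1)$, these reproduce all four coefficients of Eq. (32). No splitting function was used in our derivation. The simple pole is a direct test of the new kernel: without $\Delta K$, the three-loop coefficient in $r_1$ would be $\frac{104}3$, with no $\zeta(3)$.

## VI. Conclusions

We have calculated the $\alpha_s^3C_Fn_f$ term in the non-linear evolution of a color dipole at finite $N_c$. The ultraviolet-divergent part depends only on the vacuum polarization. The finite part is an integral over the angular distribution of a quark and an antiquark in the decay of a vector current. Their sum, Eq. (22), shows explicitly that the separation into conformal and running-coupling parts found at NLO persists at three loops for this color structure.

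The linearized equation gives the $C_F^2n_f$ term of the NNLO BFKL eigenvalue, Eq. (30), and the corrected QED intercept, Eq. (31). With the replacement $\alpha_sC_Fn_f\to\alpha_{\rm em}\sum_qe_q^2$, Eq. (22) also gives the mixed QCD–QED correction of order $\alpha_s^2\alpha_{\rm em}$ for electrically neutral Wilson lines. The conformal $C_An_f$ and purely gluonic terms of the three-loop QCD kernel remain to be calculated.
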